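\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title{Fair mixing: the price of strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A budget is divided among public outcomes, and each of $n$ agents reports
which outcomes she likes. It is known that no rule is strategyproof, fair and
exactly efficient. We ask how close to efficiency such a rule can come.

If a strategyproof rule guarantees every agent her \textit{fair share} $1/n$,
then in some problem a fraction $n^{-c}$ of the budget, better spent, would
serve every agent at least as well. Here $c>0$ is an absolute constant and $n$
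is large. Thus the polynomial inefficiency of the \textit{Conditional
Utilitarian} and \textit{Random Priority} rules is common to all strategyproof
and fair rules.

If the guarantee is lowered to $\beta/n$, the best worst case efficiency of an
anonymous, neutral and strategyproof rule is $1-\beta$, up to an error
$n^{-c}$. Tossing a biased coin between the Utilitarian and Conditional
Utilitarian rules is therefore asymptotically optimal for every $\beta$.
\end{abstract}

\section{Introduction}

A town divides its participatory budget among projects, a group of donors
divides its contributions among charities, a club divides its hours among
activities. In the simplest model of these decisions each agent names the
outcomes she likes, and her utility is the total share that they receive. We
want the division to be efficient, we want each agent to get a fair share of
it, and we want nobody to gain by lying.

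These three goals are incompatible \citep{BMS05,BBPS21}. But the proofs of this
fact apply only to rules that are exactly efficient. They leave room for a
strategyproof and fair rule that never wastes more than one percent of the
budget, and such a rule would remove most of their force.

\citet{ABM17}, hereafter ABM, began the quantitative study of this question.
Call a mixture $\eps$-\textit{efficient} if a fraction $\eps$ of the budget is
enough to give every agent the utility that she gets from it. ABM showed that
in the worst case Random Priority is $O(\ln n/n)$-efficient, and that the
Conditional Utilitarian rule (CUT) does much better, with an efficiency of
order $n^{-1/3}$. Both rules are strategyproof and fair, and both can waste
almost the whole budget. Is this a defect of two particular rules, or is it the
price of the axioms?

There is one easy way to limit the waste, which is to dilute fairness. Spend a
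fraction $\beta$ of the budget according to CUT and the rest on the most
popular outcomes. This is strategyproof, each agent gets at least $\beta/n$,
and the efficiency is at least $1-\beta$. It is also crude, because neither
part of the budget takes any account of what the other part achieves. One would
expect a more careful design to do better.

\paragraph{\textit{Our results}.}

We show that asymptotically no design does better (Theorem \ref{main}). Every
strategyproof rule that meets \textit{Individual Fair Share}, that is, gives
each agent at least $1/n$, has worst case efficiency at most $n^{-c}$. This
needs no assumption of anonymity or neutrality. Every anonymous, neutral and
strategyproof rule that gives each agent at least $\beta/n$ has worst case
efficiency at most $1-\beta+n^{-c}$. So in large societies the frontier between
fairness and efficiency is a straight line: whatever part of the budget is
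committed to fairness can be lost almost entirely.

Two consequences are worth noting. First, CUT protects groups as well as
individuals, so under strategyproofness the weakest of the proportional
guarantees is asymptotically as costly as the group guarantees. Second, the
known relaxations of strategyproofness make a very large difference. The
Egalitarian rule is excludable strategyproof (ABM), and under the Nash rule a
lie can at most double an agent's utility \citep{ALV26}. Both rules meet
Individual Fair Share and waste nothing.

The proof builds a society in which almost everyone lives in a small
neighborhood. The residents of a neighborhood share one outcome, its
\textit{hub}, and each of them also likes some outcomes of no interest to the
other residents, her \textit{spoke}. A small lobby likes the spokes and
dislikes the hubs. A symmetry argument shows that a block of lobbyists can keep
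the money away from one hub. This alone is of little use, because the block
must be much larger than the neighborhood. The main step, Theorem \ref{block},
shows that free riding forces the reach of a lobby to grow faster than its
size, by a polynomial factor. A vanishing minority can then block all the hubs,
and the residents must receive their fair shares one at a time.

The result is asymptotic. Our exponent $c$ is very small and we do not
determine the best one, which is at most $1/3$.

\section{Related literature}

The model is due to \citet{BMS05}, who proved that no anonymous and neutral
rule is efficient, strategyproof and meets Individual Fair Share.
\citet{Duddy15} introduced CUT and Group Fair Share, and found the exact problem
sizes at which that stronger axiom produces the impossibility. \citet{BBPS21}
proved with a SAT solver that an efficient and strategyproof rule, symmetric or
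not, must sometimes give an agent nothing, already with six agents and four
outcomes. Theorem \ref{main} does not imply their theorem, since it needs more
fairness and many more agents. In exchange it replaces exact efficiency by any
constant fraction of it.

The closest work is that of ABM, whose measure of efficiency we use. Their hard
example for CUT also has a small group that draws the shares of a large group
towards wasteful outcomes, and it suggested the shape of our construction.
Their analysis follows the formula defining CUT, while we can use only the
axioms. \citet{ALLSV24} study a monotonic but manipulable rule whose
inefficiency is logarithmic. \citet{ALV26} survey the known approximation
ratios, all of which concern specific rules as far as efficiency goes. We know
of no earlier bound on the efficiency of all strategyproof and fair rules.
\citet{MPS20} measure the cost of fairness in utilitarian welfare. That cost
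arises even without incentives, whereas ours does not.

When agents report rankings, \citet{Gibbard77} characterized the strategyproof
rules, and lower bounds such as that of \citet{EKPS22} for proportional
fairness rest on this. We have no such characterization for dichotomous
preferences, so we work directly with the incentive constraints.

The manipulation behind Theorem \ref{block} is the free riding described by
\citet{Hylland92}: an agent hides her liking for an outcome that others will
secure anyway. \citet{Peters18} used it to show that deterministic committee
rules cannot be both proportional and strategyproof. Our first example in
Section \ref{s:block} starts from the same profile as his base case, and his
proof also uses voters who like everything except one candidate. Our argument
turns that pattern into a numerical inequality for mixtures, and then amplifies
it.

\section{The Model}

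The set $N$ of agents, of size $n$, and the set $A$ of outcomes are finite and
fixed. A \textit{mixture} is an element $z$ of the simplex $\Delta(A)$. For any
vector $z$ and set $B$ of coordinates we write $z(B)$ for the sum of those
coordinates. Agent $i$ has a nonempty \textit{like-set} $L_i\subseteq A$ and
utility $z(L_i)$. A \textit{profile} is a list $P=(L_i)_{i\in N}$, and
$(P|^iL')$ is the profile in which $i$ reports $L'$ instead.

A \textit{rule} $f$ assigns a mixture $f(P)$ to every profile. We study two
axioms, the second with a parameter $\beta\in[0,1]$:
\[
\textbf{Strategyproofness}\text{ (SP): }\ f(P)(L_i)\ge f(P|^iL')(L_i)
\ \text{ for all }P,\ i,\ L'.
\]
\[
\boldsymbol{\beta}\textbf{-Individual Fair Share}\text{ ($\beta$-IFS): }\
f(P)(L_i)\ge\frac{\beta}{n}\ \text{ for all }P,\ i.
\]
We write IFS for $1$-IFS.

\begin{definition}
i) The efficiency of a mixture $z$ at a profile $P$ is
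\[
\eps(z,P)=\min\{y(A)\ :\ y\in\mathbb{R}_+^A,\ y(L_i)\ge z(L_i)
\text{ for all }i\}.
\]
ii) The efficiency of a rule $f$ is $\eps(f)=\min_P\eps(f(P),P)$.
\end{definition}

Equivalently, $\eps(z,P)$ is the least $\eps$ such that some mixture multiplies
the utility of every agent by at least $1/\eps$. This is the notion used by
ABM. A low value is a severe failure, because everyone could gain at once.

Given permutations $\sigma$ of $N$ and $\pi$ of $A$, the corresponding
\textit{relabeling} of $f$ gives to outcome $a$ at profile $P$ the weight that
$f$ gives to $\pi a$ at the profile $(\pi L_{\sigma(i)})_{i\in N}$. A rule is
\textit{symmetric}, that is, anonymous and neutral, if it equals all its
relabelings. A symmetric rule gives the same weight to $a$ and $\pi a$ whenever
$\pi$ leaves the profile unchanged up to the names of the agents.

\begin{lemma}\label{pool}
Let $f$ be strategyproof.

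\noindent i) If some agents all change their reports to the same set $B$, the
weight of $B$ does not decrease.

\noindent ii) The average $\bar f$ of all relabelings of $f$ is symmetric and
strategyproof.
\end{lemma}

\begin{proof}
For $i)$, let the agents change one at a time, and apply SP to each of them
with true like-set $B$. For $ii)$, each relabeling meets SP, which is a system
of linear inequalities.
\end{proof}

\begin{remark}
In ABM a rule is symmetric by definition and selects a utility profile, hence a
convex set of mixtures, and SP must hold for every mixture in the set. Choosing
the mixture of least Euclidean norm turns such a rule into a symmetric
strategyproof rule in our sense. So our upper bounds apply to their definition
too.
\end{remark}

\section{Tossing a coin; the efficiency frontier}

The \textit{score} of an outcome is the number of agents who like it. The
\textbf{Utilitarian rule} $f^{ut}$ spreads the budget evenly over the outcomes
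of highest score. Under the \textbf{Conditional Utilitarian rule} $f^{cut}$
each agent spreads $1/n$ evenly over the outcomes of highest score in her
like-set. We combine them as
\[
f^{\beta}=(1-\beta)f^{ut}+\beta f^{cut}.
\]
This rule is symmetric and meets $\beta$-IFS. Its other properties follow from
the work of \citet{BMS05}, \citet{Duddy15} and ABM, and we recall the short
arguments.

Fix an order of $A$ and a set $B$, and select the first outcome of highest
score in $B$. By telling the truth an agent maximizes the score of every
outcome she likes and minimizes the score of every other outcome, so she cannot
gain by lying. If $B$ is the reported like-set of agent $j$, then $j$ gets
utility $1$ by telling the truth. Averaging over orders and over $j$ shows that
$f^{\beta}$ is strategyproof.

Next, $\eps(f^{ut})=1$ because $f^{ut}$ maximizes total utility. For
$z=f^{cut}(P)$, let $t_i$ be the highest score in $L_i$, let $t=\max_it_i$, and
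set $v_a=\sum_{i:a\in L_i}1/t_i\le1$. Any vector $y$ as in Definition 1
satisfies
\[
y(A)\ge\sum_av_ay_a=\sum_i\frac{y(L_i)}{t_i}\ge\sum_i\frac{z(L_i)}{t_i}
=\sum_av_az_a .
\]
An outcome funded by agent $j$ has $v_a\ge\max\{1/t_j,t_j/t\}\ge t^{-1/2}$. The
outcomes of score $t$ have $v_a=1$ and total weight at least $t/n$. Hence
$\eps(f^{cut})\ge\max\{t^{-1/2},t/n\}\ge n^{-1/3}$. Finally, a vector $y$ that
delivers the utilities of $f^\beta$ delivers those of each of its two parts.
This proves statement $iii)$ of our main result.

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $n_0$ such that the following holds
whenever $n\ge n_0$, $|A|\ge n^2$ and $\beta\in[0,1]$.

\noindent i) Every strategyproof rule $f$ meeting IFS has $\eps(f)\le n^{-c}$.

\noindent ii) Every symmetric strategyproof rule $f$ meeting $\beta$-IFS has
\[
\eps(f)\le1-\beta+n^{-c}.
\]
iii) The rule $f^{\beta}$ is symmetric, strategyproof, meets $\beta$-IFS, and
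has $\eps(f^{\beta})\ge\max\{1-\beta,\ \beta n^{-1/3}\}$.
\end{theorem}

Statements $i)$ and $ii)$ are proved in the next two sections.

\begin{remark}
Under $f^{\beta}$, the outcomes liked by at least one member of a group $S$
receive at least $\beta|S|/n$. This is Group Fair Share scaled by $\beta$. It
implies the scaled form of Unanimous Fair Share, which implies $\beta$-IFS. So
Theorem \ref{main} holds with either of these axioms in place of IFS.
\end{remark}

\begin{remark}
A rule for weak orders that is strategyproof in the strong sense of stochastic
dominance, or a strategyproof rule for von Neumann--Morgenstern utilities,
restricts to a strategyproof rule for dichotomous preferences. The upper bounds
therefore hold on those larger domains as well.
\end{remark}

\section{Free riding; blocking games}\label{s:block}

We first isolate the part of the argument that concerns the lobby. The items
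below will be hubs, the loss on an item will be the weight of that hub, and a
player will be a block of lobbyists.

\begin{definition}
Let $E,\delta\ge0$. An $(E,\delta)$-game has a finite set $X$ of items and a
finite set of players. Each player $i$ claims a set $C_i\subseteq X$, possibly
empty. Each list $C$ of claims determines a loss vector $e^C\in[0,E]^X$, such
that

\noindent (B1) $e^C(C_i)\le e^{(C|^iC')}(C_i)$ for all $C$, $i$ and
$C'\subseteq X$;

\noindent (B2) $e^C_x\le\delta$ whenever some player claims exactly $\{x\}$.

\noindent The value of the game is the total loss $e^C(X)$ when every player
claims $X$.
\end{definition}

So a player who wants to minimize the loss on a set does best by claiming that
set, and any player can almost block any single item. A game is
\textit{symmetric} if it is invariant under renaming items and players.

\begin{lemma}\label{basic}
i) If some players all change their claims to $Y$, the loss on $Y$ does not
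increase. In particular the value is at most $e^C(X)$ for every $C$.

\noindent ii) If a player deletes $x$ from her claim, the loss on $x$ does not
decrease.

\noindent iii) Fix arbitrary claims for some players, restrict the others to
claims within $Y\subseteq X$, and keep only the losses on $Y$. The result is an
$(E,\delta)$-game with item set $Y$.

\noindent iv) The average of a game over all renamings of items and players is
a symmetric $(E,\delta)$-game with the same value.

\noindent Statements i) and ii) use only (B1).
\end{lemma}

\begin{proof}
Statement $i)$ is proved like Lemma \ref{pool}. For $ii)$, let $e$ and $e'$ be
the losses when the player claims $D\cup\{x\}$ and $D$. By (B1),
$e(D)+e_x\le e'(D)+e'_x$ and $e'(D)\le e(D)$, so $e_x\le e'_x$. Statement
$iii)$ is immediate, and $iv)$ holds because all the conditions are linear.
\end{proof}

One might guess that $s$ players can be sure of blocking only $s$ items. To see
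that they must achieve more, take a symmetric $(1,0)$-game with three players
and four items, and consider these claims:
\[
\begin{array}{c|ccc}
 & \text{player }1 & \text{player }2 & \text{player }3\\ \hline
C^0 & x_1 & x_2 & x_3\\
C^1 & x_0,x_1 & x_2 & x_3\\
C^2 & x_0,x_1 & x_0,x_2 & x_3\\
C^3 & x_0,x_1 & x_0,x_2 & x_0,x_3
\end{array}
\]
Let $\varphi_q$ and $\psi_q$ be the losses on $x_0$ and $x_1$ at $C^q$. At
$C^q$ player $q$ could block $x_q$ and leave $x_0$ to the others, so
$\varphi_q+\psi_q\le\varphi_{q-1}$. Since $\varphi_1=\psi_1$, we have
$\varphi_1\le\frac12$. The total loss is then at most $1-\varphi_2$ at $C^2$
and at most $3\varphi_2$ at $C^3$. So the value is at most $\frac34$, although
there is one more item than there are players. The next result compounds this
small gain.

\begin{theorem}\label{block}
There is an integer $\Gamma\ge30$ such that the following holds for every
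sufficiently large integer $h$, with $\theta=2^h$. Suppose that a
$(1,\delta)$-game has $K$ items, where
$\theta^{\Gamma}\le K\le\theta^{2\Gamma}$, that it has at least
$K/\theta^{20}$ players, and that $e^C(X)\le1$ for all $C$. Then its value is
at most
\[
\theta^{-20}+\theta^{6}K\delta .
\]
\end{theorem}

\noindent\textbf{Proof}

Call $(s,k,\rho,\lambda)$ \textit{safe} if, for all $E$ and $\delta$, every
$(E,\delta)$-game with $s$ players and $k$ items has value at most
$k(\rho E+\lambda\delta)$. By (B2), $(1,1,0,1)$ is safe, and safety is
preserved when $\rho$ or $\lambda$ increases. By Lemma \ref{basic} $iii)$, a
safe tuple gives the following guarantee in every $(E,\delta)$-game:
\begin{equation}\label{guar}
\begin{array}{c}
\text{if $s$ players all claim the same set $Y$ of $k$ items, then}\\
\text{the loss on $Y$ is at most $k(\rho E+\lambda\delta)$, whatever the
others claim.}
\end{array}
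\end{equation}
Assigning disjoint teams to disjoint sets and using Lemma \ref{basic} $i)$, we
see that $(Ws,Wk,\rho,\lambda)$ is then safe for every integer $W\ge1$.

\step{Step 1: More items per player.} We show that if $(s,k,\rho,\lambda)$ is
safe and $Q\ge2$, $W\ge1$ are integers, then
\begin{equation}\label{grow}
\Big(QWs,\ (QW+1)k,\ \gamma\rho+\frac{1}{(Q-1)W^2},\ \gamma\lambda\Big)
\text{ is safe, where }\gamma=1+\frac{1}{Q(Q-1)W}.
\end{equation}

Take an $(E,\delta)$-game of this size, with value $v$, and set
$D=\rho E+\lambda\delta$. By Lemma \ref{basic} $iv)$ we may assume that the
game is symmetric. Split the items into a set $Y_0$ of size $k$ and sets
$Y_1,\dots,Y_Q$ of size $Wk$. Split the players into $Q$ teams of size $Ws$.
For $0\le q\le Q$, let $C^q$ be the list in which team $i$ claims $Y_0\cup Y_i$
if $i\le q$, and $Y_i$ if $i>q$.

Let $\varphi_q$ be the loss on $Y_0$ at $C^q$. By symmetry the sets
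$Y_1,\dots,Y_q$ have a common loss $\psi_q$ at $C^q$. By (\ref{guar}) each
$Y_i$ with $i>q$ has loss at most $WkD$. We pass from $C^{q-1}$ to $C^q$ when
team $q$ changes its claim to $Y_0\cup Y_q$, so Lemma \ref{basic} $i)$ gives
\begin{equation}\label{ride}
\varphi_q+\psi_q\le\varphi_{q-1}+WkD\qquad\text{for }1\le q\le Q .
\end{equation}
At $C^1$ all items of $Y_0\cup Y_1$ are claimed by the same players, so they
have equal losses. Together with $\varphi_0\le kE$ this yields
\[
\varphi_1=\frac{\varphi_1+\psi_1}{W+1}\le\frac{kE+WkD}{W+1}
\le k\Big(D+\frac EW\Big).
\]
The value is at most the total loss at $C^q$. Using (\ref{ride}),
\[
v\le\varphi_q+q\psi_q+(Q-q)WkD\le QWkD+q\varphi_{q-1}-(q-1)\varphi_q .
\]
Subtract $QWkD$, divide by $q(q-1)$ and sum over $q=2,\dots,Q$. Both sides
telescope:
\[
\Big(1-\frac1Q\Big)(v-QWkD)\le\varphi_1-\frac{\varphi_Q}{Q}\le\varphi_1 .
\]
Therefore
\[
\frac{v}{(QW+1)k}\le\frac{QW+\frac{Q}{Q-1}}{QW+1}\,D
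+\frac{Q}{(Q-1)W(QW+1)}\,E\le\gamma D+\frac{E}{(Q-1)W^2},
\]
which is (\ref{grow}).

\step{Step 2: Using a bound on the total loss.} Step 1 increases $\rho$, so we
need a way to reduce it again. Let $(s,k,\rho,\lambda)$ be safe and let $H\ge1$
be an integer. Consider an $(E,\delta)$-game with $Hs$ players and $2k$ items
in which $e^C(X)\le B$ for all $C$. We show that its value satisfies
\begin{equation}\label{cover}
v\le H(\rho B+k\lambda\delta)+2^{-H}\cdot2kE .
\end{equation}

Split the players into $H$ teams of size $s$. Let team $i$ claim a uniformly
random set $Y_i$ of $k$ items, independently of the other teams. Fix $i$ and
condition on the claims of the other teams. This leaves a game on $X$ with $s$
players. Let $\bar e$ be its average over all renamings, which also has total
loss at most $B$. Fix any set $Y$ of $k$ items. The conditional expectation of
the loss on $Y_i$ equals the loss $\bar e(Y)$ when all $s$ players claim $Y$.

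Suppose that all claims in $\bar e$ lie within $Y$, and take $x\in Y$. Deleting
$x$ from every claim does not decrease its loss, by Lemma \ref{basic} $ii)$.
After that, $x$ and the $k$ items outside $Y$ are all unclaimed, so by symmetry
they have equal losses. Hence $\bar e_x\le B/k$. The restriction of $\bar e$ to
$Y$ is thus a $(B/k,\delta)$-game, and by safety its value is at most
$\rho B+k\lambda\delta$.

So each $Y_i$ has expected loss at most $\rho B+k\lambda\delta$. An item lies
outside all the $Y_i$ with probability $2^{-H}$, and its loss is never more
than $E$. The expected total loss is therefore at most the right side of
(\ref{cover}), and Lemma \ref{basic} $i)$ gives the claim.

\step{Step 3: Squaring the loss.} If $(s,k,\rho,\lambda)$ is safe and $H\ge1$
is an integer, then
\begin{equation}\label{square}
\Big((H+2)s,\ 2k,\ H\rho^2+2^{-H},\ H\big(\rho+\tfrac12\big)\lambda\Big)
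\text{ is safe.}
\end{equation}
Indeed, let $2s$ of the players claim all $2k$ items. By (\ref{guar}), applied
to $(2s,2k,\rho,\lambda)$, the other $Hs$ players face a game whose total loss
never exceeds $B=2k(\rho E+\lambda\delta)$. That game has the same value as the
original one. Substituting $B$ in (\ref{cover}) gives (\ref{square}).

\step{Step 4: Iteration.} Fix $Q=25$, $W=2^{19}$ and $M=Q(Q-1)W$, so that
$\gamma=1+1/M$ and $\gamma^M<3$. A \textit{round} starts from a safe tuple with
$\rho=2^{-12}$, applies (\ref{grow}) $M$ times, and then applies (\ref{square})
once with $H=14$.

The $M$ applications of (\ref{grow}) multiply $k/s$ by
$(1+\frac1{QW})^{24QW}\ge2^{24}$, multiply $\lambda$ by at most $3$, and raise
$\rho$ to at most
\[
3\Big(2^{-12}+\frac{M}{(Q-1)W^2}\Big)=3\big(2^{-12}+25\cdot2^{-19}\big)
\le2^{-10}.
\]
Then (\ref{square}) divides $k/s$ by $8$, multiplies $\lambda$ by at most $8$,
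and lowers $\rho$ to at most $14\cdot2^{-20}+2^{-14}\le2^{-12}$. So a round
restores $\rho=2^{-12}$, multiplies $k/s$ by at least $2^{21}$, and multiplies
$\lambda$ by at most $2^5$. It multiplies $k$ by the constant $2(QW+1)^M$. Let
$\Gamma$ be the least integer such that this constant is at most
$2^{\Gamma-1}$. Starting from $(1,1,2^{-12},1)$, after $h$ rounds we have a
safe tuple with
\[
k\le\theta^{\Gamma-1},\qquad k/s\ge\theta^{21},\qquad\rho=2^{-12},\qquad
\lambda\le\theta^5 .
\]

We now make $\rho$ negligible. If $\rho=2^{-r}$ with $r\ge12$, then
(\ref{square}) with $H=\lceil2r\rceil$ lowers $\rho$ to at most
$(2r+2)2^{-2r}\le2^{-3r/2}$. So $O(\log h)$ applications, each with
$H\le2h^2+1$, bring $\rho$ down to $2^{-h^2}$. Together they multiply each of
$s$, $k$ and $\lambda$ by at most $2^{O((\log h)^2)}=\theta^{o(1)}$, and they
do not decrease $k$. For large $h$ we obtain a safe tuple
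$(s,k,2^{-h^2},\lambda)$ with
\begin{equation}\label{final}
2k\le\theta^{\Gamma},\qquad h^2s\le k/\theta^{20},\qquad
h^2\lambda\le\theta^6 .
\end{equation}

\step{Step 5: Conclusion.} Take a game as in the statement. Since $K\ge2k$, we
can cover $X$ with at most $K/k$ sets of exactly $2k$ items, possibly
overlapping. By (\ref{final}) there are enough players to assign a separate
team of $h^2s$ of them to each set. Let each team claim its set, and let any
remaining players claim nothing. By Lemma \ref{basic} $iii)$ and (\ref{cover}),
with $H=h^2$ and $B=E=1$, each set has loss at most
$h^2(2^{-h^2}+k\lambda\delta)+2^{-h^2}\cdot2k$. Summing over the sets, the
value is at most
\[
K(h^2+2)2^{-h^2}+h^2\lambda K\delta\le\theta^{-20}+\theta^6K\delta
\]
for large $h$, because $K\le2^{2\Gamma h}$. $\blacksquare$

\section{Hubs and lobbies; proof of Theorem \ref{main}}

Let $f$ be strategyproof and meet $\beta$-IFS. We treat statements $i)$ and
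$ii)$ together, and distinguish them only in Step 5. Throughout, $n$ is larger
than an absolute constant.

\step{Step 1: The construction.} Take $\Gamma$ from Theorem \ref{block}, and
let $\theta$ be the power of $2$ with
$\theta^{\Gamma+4}\le n<(2\theta)^{\Gamma+4}$. By Bertrand's postulate there is
a prime $\ell$ between $\theta^{12}$ and $2\theta^{12}$. Set
\[
p=\theta,\quad J=\theta^2,\quad G=\theta^4,\quad
K=\Big\lfloor\frac{n}{\theta^3+3\theta}\Big\rfloor,\quad
s=\Big\lceil\frac{K}{\theta^{20}}\Big\rceil,\quad
R=\Big\lceil\frac K\ell\Big\rceil .
\]
Then $\theta^\Gamma\le K\le\theta^{2\Gamma}$, $s\le2K/\theta^{20}$ and
$R\le2K/\ell$.

A \textit{plane} is a set of $\ell^2$ outcomes indexed by $\mathbb{Z}_\ell^2$.
Its \textit{lines} are the $p\ell$ sets
\[
\{(v,w):v+jw=t\},\qquad j\in\{0,\dots,p-1\},\quad t\in\mathbb{Z}_\ell .
\]
Translations of the plane permute these lines. Exactly $p$ of them pass through
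the origin, and any two of those meet only there, because $\ell$ is a prime
larger than $p$.

We use $JK+R$ disjoint planes and further outcomes $a=a_1,a_2,\dots,a_G$ and
$b$. The agents are of five kinds.

\begin{itemize}
\item \textit{Residents.} There are $J$ \textit{districts} of $K$ planes each.
Each of these planes has $p$ residents, one for each line through the origin,
and a resident likes exactly her line. The origin $o_x$ of plane $x$ is its
\textit{hub}. The \textit{spoke} $S_i$ of resident $i$ is her line without the
hub, so the spokes are disjoint. In district $d$, let $O_d$ be the set of hubs
and $F_d$ the union of the spokes. Let $F=\bigcup_dF_d$.

\item \textit{Reference agents.} Each of the other $R$ planes, the
\textit{reference planes}, has $p\ell$ agents, one for each line. Each likes
exactly her line.

\item \textit{Lobbyists.} Each district has a \textit{lobby}, made of $s$
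\textit{blocks} of $p(\ell-1)$ agents. Only the reports of the lobbyists will
vary.

\item \textit{Rivals.} For $g=2,\dots,G$, a group as large as all the lobbies
together likes only $a_g$.

\item All remaining agents like only $b$.
\end{itemize}

There are $\theta^3K$ residents and at most $2\theta K$ reference agents. The
lobbyists and rivals number $GJsp(\ell-1)\le4K/\theta\le\theta K$. So $n$
agents suffice, and the residents form a fraction
\begin{equation}\label{mu}
\mu=\frac{JKp}{n}\ge\frac{\theta^3}{\theta^3+3\theta}-\frac{\theta^3}{n}
\ge1-4\theta^{-2}
\end{equation}
of the society. The number of outcomes used is
$(JK+R)\ell^2+G+1\le8\theta^{23}n+\theta^4+1\le n^2$, so they fit in $A$.

We consider the following profiles:
\[
\begin{array}{ll}
P^*: & \text{each lobby $d$ reports $F_d\cup\{a\}$;}\\
P^d: & \text{as in $P^*$, except that lobby $d$ reports $A\setminus O_d$
\quad($d=1,\dots,J$);}\\
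P^0: & \text{every lobby reports $\{a\}$.}
\end{array}
\]
We will show that, up to a relabeling, $f$ is wasteful at $P^*$.

\step{Step 2: A lobby can block its hubs.} Let $\bar f$ be the symmetric
strategyproof rule of Lemma \ref{pool} $ii)$. We claim that
\begin{equation}\label{small}
\bar f(P^0)(a)\le\theta^{-4},\qquad
\bar f(P^d)(O_d)\le2\theta^{-6}\quad\text{for }d=1,\dots,J .
\end{equation}
The first inequality holds because the $G$ outcomes $a_1,\dots,a_G$ are
interchangeable at $P^0$.

For the second, fix $d$ and define a game. The items are the $K$ planes of
district $d$, and the players are the $s$ blocks of lobby $d$. When a block
claims $C_i$, all its members report $A\setminus\{o_x:x\in C_i\}$. Everyone
outside lobby $d$ reports as in $P^*$. The loss on plane $x$ is the weight that
$\bar f$ gives to $o_x$. The total loss is always at most $1$, and (B1) follows
from Lemma \ref{pool} $i)$.

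We check (B2) with $\delta=1/(R\ell^2)$. Suppose that some block claims
$\{x\}$, so that its members report $A\setminus\{o_x\}$. Make two changes.
First delete $x$ from the claims of all other blocks. By Lemma \ref{basic}
$ii)$ this does not decrease the weight of $o_x$. Then let the $p(\ell-1)$
members of our block report the $p(\ell-1)$ lines of plane $x$ that miss the
hub, one line each. This does not decrease the weight of $o_x$ either, by Lemma
\ref{pool} $i)$ applied to the reverse change.

In the resulting profile, plane $x$ looks exactly like a reference plane. Each
of these $R+1$ planes has one agent for each line, who likes nothing else. The
other blocks of lobby $d$ like every outcome in these planes, and all remaining
agents like none of them. Translating one of the planes, or exchanging two of
them, therefore leaves the profile unchanged up to the names of the agents. So
all $(R+1)\ell^2$ outcomes in these planes have the same weight, which is at
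most $\delta$. This proves (B2).

The value of the game is $\bar f(P^d)(O_d)$. Since
$K\delta\le1/\ell\le\theta^{-12}$, Theorem \ref{block} bounds it by
$\theta^{-20}+\theta^{-6}$, which gives (\ref{small}).

\step{Step 3: Back to the rule $f$.} Define
\[
\Phi(f)=p\sum_{d=1}^Jf(P^d)(O_d)+J\,f(P^0)(a).
\]
By (\ref{small}), $\Phi(\bar f)\le2\theta^{-3}+\theta^{-2}\le2\theta^{-2}$. As
$\Phi$ is linear, some relabeling of $f$ satisfies the same bound. Relabeling
preserves SP, $\beta$-IFS and $\eps(f)$, and does not change a symmetric rule.
So we may assume that
\begin{equation}\label{phi}
\Phi(f)\le2\theta^{-2}.
\end{equation}

\step{Step 4: The spokes absorb a fraction $\beta$ of the budget.} Let
$z=f(P^*)$. Summing $\beta$-IFS at $P^d$ over the $Kp$ residents of district
$d$ gives
\[
f(P^d)(F_d)+p\,f(P^d)(O_d)\ge\frac{\beta Kp}{n}.
\]
We pass from $P^d$ to $P^*$ when lobby $d$ changes its report to
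$F_d\cup\{a\}$, and from $P^*$ to $P^0$ when all lobbies change their reports
to $\{a\}$. By Lemma \ref{pool} $i)$,
\[
z(F_d)+z(a)\ge f(P^d)(F_d)\qquad\text{and}\qquad z(a)\le f(P^0)(a).
\]
Combine the three inequalities and sum over $d$. With (\ref{mu}) and
(\ref{phi}) we get
\begin{equation}\label{spokes}
z(F)\ge\beta\mu-\Phi(f)\ge\beta-6\theta^{-2}.
\end{equation}

\step{Step 5: This weight is spread over the residents.} For each resident $i$
set $w_i=\min\{z(S_i),1/n\}$. We claim that
\begin{equation}\label{spread}
\sum_iw_i\ge\beta-\frac7\theta .
\end{equation}

Suppose first that $f$ is symmetric, as in statement $ii)$. The profile $P^*$
is unchanged, up to the names of the agents, if we exchange two districts, two
planes of one district, or two spokes of one plane. So all spokes have the same
weight, and $\sum_iw_i=\min\{z(F),\mu\}$. The claim follows from (\ref{mu}) and
(\ref{spokes}).

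Suppose next that $\beta=1$, as in statement $i)$. By (\ref{spokes}) the hubs
have total weight at most $6\theta^{-2}$. By IFS at $P^*$, a resident $i$ of
plane $x$ has $w_i\ge1/n-z(o_x)$. Each hub has $p$ residents, so
$\sum_iw_i\ge\mu-6p\theta^{-2}\ge1-7/\theta$.

\step{Step 6: This weight is wasted.} Obtain $y\in\mathbb{R}_+^A$ from $z$ as
follows. Remove weight $w_i$ from the spoke of each resident $i$, add $1/n$ to
each of the $JK$ hubs, and add $Kp/n$ to $a$.

At $P^*$ a resident loses at most $1/n$ on her spoke and gains $1/n$ on her
hub. A member of lobby $d$ loses at most $Kp/n$ on $F_d$ and gains $Kp/n$ on
$a$. Nobody else likes an outcome in $F$. So $y$ gives every agent at least the
utility that $z$ does. The added weight is
$JK/n+Kp/n\le1/p+1/J\le2/\theta$, and by (\ref{spread})
\[
\eps(f)\le y(A)\le1-\beta+\frac9\theta .
\]
Since $\theta>\frac12n^{1/(\Gamma+4)}$, we have $9/\theta\le n^{-c}$ for
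$c=1/(\Gamma+5)$ and large $n$. This proves statements $i)$ and $ii)$.
$\blacksquare$

\section{Conclusion and Open Questions}

1) Table \ref{summary} places our bounds beside the known ones. Among
symmetric strategyproof rules, fairness and worst case efficiency trade off one
for one in large societies. A designer who wants a full fair share for everyone
and a constant efficiency guarantee must relax strategyproofness or restrict
the domain.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Rule & Incentives & Share & Worst case efficiency\\ \hline
Utilitarian & SP & none & $1$\\
Random Priority & SP & IFS & $O(\ln n/n)$\\
Conditional Utilitarian & SP & IFS & $\Theta(n^{-1/3})$\\
Egalitarian & excludable SP & IFS & $1$\\
Nash & gain at most $\times2$ & IFS & $1$\\
Coin toss $f^\beta$ & SP & $\beta$-IFS & $\ge1-\beta$\\ \hline
Any rule & SP & IFS & $\le n^{-c}$\\
Any symmetric rule & SP & $\beta$-IFS & $\le1-\beta+n^{-c}$\\ \hline
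\end{tabular}
\caption{The last two rows are new. The others follow from ABM,
\citet{BMS05} and \citet{ALV26}.}
\label{summary}
\end{table}

2) Under SP and IFS the best possible efficiency lies between $n^{-1/3}$ and
$n^{-c}$. Our proof gives $c=10^{-10}$, which we have not tried to improve, so
it says nothing about societies of realistic size. Is the true exponent $1/3$,
so that CUT is optimal up to lower order factors?

3) For $\beta<1$ we used symmetry only in Step 5 of the last proof, to prevent
the rule from concentrating the weight of the spokes on a few residents. Can a
rule that treats agents or outcomes unequally beat the line $1-\beta$?

4) Under excludable strategyproofness, IFS costs no efficiency at all. Can an
excludable strategyproof rule meet Group Fair Share and keep its efficiency
bounded away from zero?

\end{document}
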